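\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ord}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Hopf-like bifurcations in switched systems with dead zone and delayed feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Second-order switched systems with dead zone are studied near a pseudo-equilibrium. A small lag $\eps$ in the switching rule, caused by a delay or by a velocity term, is known to create one stable limit cycle of size $\sqrt\eps$. We extend this result to nonlinear systems whose feedback has a delay $T$ of its own, so that no planar reduction is available, and we find the limits of its validity. It always holds if $T$ is small compared with $\sqrt\eps$. For a fixed delay in the position feedback it holds below an explicit, sharp threshold $T_*$. Above the threshold the branch of cycles changes stability infinitely often as $\eps\to0$. For a pendulum with delayed velocity feedback it fails for every fixed $T>0$: at least of order $\eps^{-1/2}$ small cycles coexist, and they are all unstable outside a set of lags of density zero. We also compute the first term by which delayed switching differs from position-velocity switching.
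\end{abstract}

\section{Introduction}
\label{sec:intro}
Many control systems apply a force only while a measured quantity lies outside a tolerance band, or dead zone. The edge of the band can carry a stationary state which is an equilibrium of neither mode of operation. Imperfections of the switch turn such a pseudo-equilibrium into a small oscillation. Transitions of this kind are called Hopf-like bifurcations, and are surveyed in \cite{Si22}.

Kowalczyk \cite{Ko17} considered a linear inverted pendulum with dead zone. He showed by asymptotic methods that adding a velocity term with small coefficient $\beta$ to the switching rule creates a stable cycle of size $\sqrt\beta$. He also observed numerically that a switching delay $\tau=\beta$ gives almost the same cycle. The first mechanism is an instance of the pseudo-Hopf bifurcation, which goes back to Filippov \cite{Fi88}. The second was established for general planar two-folds by Simpson \cite[Theorem 11.4]{Si22}, and for degenerate tangencies by Novaes, Santana and Simpson \cite{NSS26}. In each case a single attracting cycle is obtained from a one-dimensional return map.

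In the models of human balance which motivate \cite{Ko17}, the force is itself computed from delayed measurements \cite{As09,Ko12}. Simpson, Kuske and Li \cite{SKL12} found stable small cycles when the force and the switch share one small delay. The control is then off for longer than the delay, and the return map is again one-dimensional. This reduction is lost when the feedback delay $T$ does not shrink with the switching lag $\eps=\beta+\tau$. The period is of order $\sqrt\eps$, so the delay covers an unbounded number of oscillations.

The contribution of this paper is a proof-based description of the bifurcation in this infinite-dimensional setting, for nonlinear second-order systems. We find all small cycles with two switchings per period and obtain the following.
\begin{itemize}
\item If $T\le c_0\sqrt\eps$, there is one such cycle and it is stable (Theorem~\ref{th:short}). This contains both scenarios of \cite{Ko17} and quantifies their difference.
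\item If only the position is delayed, the same is true for fixed $T<T_*$ and false for $T>T_*$. For large $T$, a number of stable cycles proportional to $T$ is present at every small $\eps$ (Theorem~\ref{th:pos}). For the parameter values of \cite{Ko17}, $T_*=2$.
\item If the velocity is delayed, then under conditions which the pendulum satisfies, the number of cycles tends to infinity. The lags below $\eps$ for which any of them is stable have measure $\Ord(\eps^{3/2})$, and this exponent is sharp (Theorem~\ref{th:vel}).
\end{itemize}

Some of our tools come from smooth delay equations. The overlapping of branches under a long delay is described in \cite{YP09}. Treating the delay factor in the Floquet problem as an independent parameter is an idea used in \cite{SWLY13,Fi20}. Closest in method is the work of Fiedler et al.\ \cite{Fi20} on large oscillations of the delayed Duffing equation whose half-period divides the delay. Here we must handle discontinuous forces, velocity delays and all ratios of delay to period. The use of an energy balance follows \cite{Ko17}.

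The paper proceeds as follows. Sec.~\ref{sec:sys} introduces the systems. In Sec.~\ref{sec:osc} we reduce the existence of cycles, and then their stability, to scalar equations. These are solved for short delays in Sec.~\ref{sec:short}, for position delays in Sec.~\ref{sec:pos} and for velocity delays in Sec.~\ref{sec:vel}. Sec.~\ref{sec:pend} evaluates the results for the pendulum, and Sec.~\ref{sec:concl} gives conclusions.

\section{Systems of interest}
\label{sec:sys}
\subsection{Switched systems with dead zone and delayed feedback}
Consider
\begin{equation}
\ddot x=f_{\sigma}\bigl(x(t),\dot x(t),x(t-T),\dot x(t-T)\bigr),\qquad
\sigma=\operatorname{sign}\ell(t-\tau),\qquad \ell=x-\beta\dot x,
\label{eq:sys}
\end{equation}
where $T,\tau,\beta\ge0$, the functions $f_\pm$ are $C^3$ near $0\in\RR^4$, and
\[
f_+(0)=-a_+<0,\qquad f_-(0)=a_->0 .
\]
Solutions are $C^1$, have locally Lipschitz derivative and satisfy (\ref{eq:sys}) almost everywhere. We put
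\[
\eps=\beta+\tau>0,\qquad \nu=\tau/\eps\in[0,1].
\]
Thus $\nu=0$ is position-velocity switching and $\nu=1$ is delayed switching. All estimates are uniform in $\nu$. We speak of the \emph{position case} if $f_\pm$ do not depend on their last argument.

The main example is the pendulum
\begin{equation}
\ddot\theta-A\theta=
\begin{cases}
0, & |\theta(t-\tau)-\beta\dot\theta(t-\tau)|\le\theta^*,\\
-K_p\theta(t-T)-K_d\dot\theta(t-T_d), & \text{otherwise},
\end{cases}
\label{eq:pend}
\end{equation}
with $K_p>A>0$, $K_d>0$, $\theta^*>0$ and $T_d\in\{0,T\}$. Near $\theta^*$ it has the form (\ref{eq:sys}) with $x=\theta-\theta^*$. The two systems of \cite{Ko17} are the cases $T=\tau=0$ and $T=\beta=0$.

A \emph{simple cycle} is a periodic solution on which $\ell$ has exactly two zeros per period $P$, changes sign at both, and has consecutive zeros more than $\tau$ apart. It is \emph{small} if $|x|+|\dot x|<\delta$ and $P\le P_0$, for small constants $\delta$ and $P_0$ fixed below. Time translates are identified. \emph{Stable} means exponentially orbitally stable, and \emph{unstable} means not orbitally stable. Both refer to $C^1$-small changes of the history at an instant in the middle of the phase $\sigma=-$.

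\subsection{The limiting orbit}
Set
\[
S=a_++a_-,\qquad d=\frac{a_-}{S},\qquad v=\frac{Sd(1-d)}2,\qquad k=\frac Sv=\frac{2}{d(1-d)} .
\]
Let $X$ be the $1$-periodic $C^1$ function with $X(0)=X(d)=0$, $X''=-a_+$ on $(0,d)$ and $X''=a_-$ on $(d,1)$. Its derivative $V=X'$ is a triangular wave with $V(0)=v$ and $V(d)=-v$.

Let $\gamma_\pm,p_\pm,q_\pm$ be the derivatives of $f_\pm$ at $0$ with respect to the second, third and fourth arguments. We write $h_\ph(u)=h(u-\ph)$ for a shifted function. With $\sigma=+$ on $(0,d)$ and $\sigma=-$ on $(d,1)$, define
\begin{equation}
G(\ph)=-\frac1{2Sv}\int_0^1(\gamma_\sigma V+q_\sigma V_\ph)V\,du,\qquad
\kappa(\ph)=-\frac1{v^2}\int_0^1p_\sigma V_\ph V\,du .
\label{eq:Gk}
\end{equation}
Both functions are $1$-periodic and have Lipschitz derivatives. They are even, since $V(d-u)=-V(u)$, and $\kappa$ has mean zero. The effective damping is
\[
\eta=-\tfrac23\bigl[(\gamma_++q_+)d+(\gamma_-+q_-)(1-d)\bigr],
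\]
and $G_0:=G(0)=\eta/(4k)$. In the position case $G\equiv G_0$.

\section{Small scale oscillations}
\label{sec:osc}
In this section all constants are independent of $T$.

\subsection{Existence of limit cycles}
We use the period, rather than the lag, to parametrize the cycles.

\begin{proposition}
\label{pr:branch}
For suitable $\delta$ and $P_0$ there is a function $E$, locally Lipschitz on $(0,P_0]$ and depending on $T$ and $\nu$, such that the small simple cycles correspond one-to-one to the solutions $P$ of $E(P)=\eps$. The cycle is
\[
x=P^2\bigl(X(t/P)+\Ord(P)\bigr),\qquad \dot x=P\bigl(V(t/P)+\Ord(P)\bigr).
\]
With $\psi=T/P$, and derivatives taken almost everywhere,
\begin{equation}
E=P^2G(\psi)+\Ord(P^3),\qquad E'=P\bigl[2G(\psi)-\psi G'(\psi)+\Ord(P+T)\bigr].
\label{eq:E}
\end{equation}
In the position case with $\eta>0$,
\begin{align}
E&=G_0P^2\Bigl[1+P\Bigl(\frac{\eta\nu(2-\nu)}{16}-\frac2\eta\int_0^\psi\kappa\Bigr)+\Ord(P^2)\Bigr],
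\label{eq:Epos}\\
E'&=2G_0P\Bigl[1+\frac{T\kappa(\psi)}\eta+\Ord\bigl((1+T)P\bigr)\Bigr].
\label{eq:dEpos}
\end{align}
\end{proposition}

\begin{proof}
\emph{Scaling.} Take a small simple cycle which switches to $+$ at $t=0$ and to $-$ at $t=DP$. Put $\xi(u)=P^{-2}x(Pu)$ and $e=\eps/P$, and let $\ph\in[0,1)$ be the fractional part of $T/P$. Then
\begin{equation}
\xi''=a_D+\rho,\qquad \rho=f_\sigma(P^2\xi,P\xi',P^2\xi_\ph,P\xi'_\ph)-f_\sigma(0),
\label{eq:xi}
\end{equation}
where $(\sigma,a_D)=(+,-a_+)$ on $(0,D)$ and $(\sigma,a_D)=(-,a_-)$ on $(D,1)$. The scaled switching function $L=\xi-(1-\nu)e\xi'$ vanishes at $-\nu e$ and $D-\nu e$. By Taylor's formula this means
\begin{equation}
\xi(u)-e\xi'(u)+Q(u)=0\quad\text{for }u=0,D,
\label{eq:sw}
\end{equation}
where
\begin{align*}
Q(u)&=\int_0^{\nu e}(e-s)\xi''(u-s)\,ds\\
&=\int_0^{\nu e}[\xi'(u)-\xi'(u-s)]\,ds+(1-\nu)e\,[\xi'(u)-\xi'(u-\nu e)].
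\end{align*}
Multiplying (\ref{eq:xi}) by $\xi'$ and integrating gives $S(\xi(D)-\xi(0))=\int_0^1\rho\xi'$. Together with (\ref{eq:sw}) this yields the energy balance
\begin{equation}
e\,[\xi'(0)-\xi'(D)]=-\frac1S\int_0^1\rho\,\xi'\,du+Q(0)-Q(D).
\label{eq:bal}
\end{equation}

\emph{A priori bound.} We have $\rho=\Ord(\delta)$. Since $\xi''$ and $\xi'$ have mean zero, $D=d+\Ord(\delta)$ and $\xi'=V+\Ord(\delta)$. Simplicity gives $\nu e<\min(D,1-D)$.

The function $L$ crosses zero upwards at $-\nu e$, so its left derivative there, $v-ea_-+\Ord(\delta(1+e))$, is nonnegative. Hence $e\le(1-d)/2+\Ord(\delta)$. The other zero gives $e\le d/2+\Ord(\delta)$. In particular $e\le d(1-d)+\Ord(\delta)$.

Since $Q(0)-Q(D)\le(S+\Ord(\delta))e^2/2$, equation (\ref{eq:bal}) implies
\[
Se\bigl(d(1-d)-e/2\bigr)\le\Ord(\delta).
\]
Thus $e=\Ord(\delta)$, and $\xi=X+\Ord(\delta)$ by (\ref{eq:sw}).

\emph{Contraction.} Now treat $(P,\ph,\nu)$ as independent parameters, with $|P|\le P_0$. Let $B$ be the complete metric space of triples $(\xi,D,e)$ such that $\xi$ is $1$-periodic, $\xi'$ is $S$-Lipschitz, and
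\[
\|\xi-X\|_{C^1}+|D-d|+|e|\le r .
\]
Given a triple, form $\rho$, $Q(0)$ and $Q(D)$. Set $\tilde D=d+S^{-1}\int_0^1\rho$, and let $\tilde\xi$ be a periodic solution of $\tilde\xi''=a_{\tilde D}+\rho$. Determine its additive constant, and $\tilde e$, from the linear equations
\[
\tilde\xi(0)-\tilde e\,\tilde\xi'(0)+Q(0)=0,\qquad
\tilde\xi(\tilde D)-\tilde e\,\tilde\xi'(\tilde D)+Q(D)=0 .
\]
They are uniquely solvable because $\tilde\xi'(0)-\tilde\xi'(\tilde D)=2v+\Ord(P)$.

The new triple is a Lipschitz function of $(\rho,Q(0),Q(D))\in L^1\times\RR^2$, and equals $(X,d,0)$ when these data vanish. On $B$, the function $\rho$ has size $\Ord(P)$ and Lipschitz constant $\Ord(P)$ in $L^1$. The second formula for $Q$ shows that $Q(0)$ and $Q(D)$ have size $\Ord(e^2)$ and Lipschitz constant $\Ord(e)$. For small $r$, and then small $P_0$, we therefore have a contraction of $B$. Its fixed point is within $\Ord(P)$ of $(X,d,0)$, and $\|\xi''-V'\|_{L^1}=\Ord(P)$.

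Write $e(P,\ph,\nu)$ for the last component of the fixed point, and set
\[
E(P)=P\,e(P,T/P,\nu).
\]
For small $\delta$, the a priori bound shows that every small simple cycle gives a fixed point in $B$, so $E(P)=\eps$. Conversely, suppose $E(P)=\eps$. Then $L=X+\Ord(P)$ and $L'=V+\Ord(P)$, so $L$ has exactly two zeros per period, namely those in (\ref{eq:sw}). The fixed point is thus a simple cycle, and it is small if $P_0$ is.

\emph{Expansions.} In $L^1$ we have $\rho=P(\gamma_\sigma V+q_\sigma V_\ph)+\Ord(P^2)$. Hence (\ref{eq:bal}) gives $e=PG(\ph)+\Ord(P^2)$.

Next vary one parameter, and let $K$ be the Lipschitz constant of the fixed point with respect to it. By the contraction property, $K=\Ord(1)$ for $P$, $K=\Ord(P)$ for $\ph$, and $K=\Ord(P^2)$ for $\nu$. In the position case $K=\Ord(P^2)$ for $\ph$ as well. The motion of the fixed point changes the right side of (\ref{eq:bal}) at the rate $\Ord(PK)$, and the left side at the rate $2v\,\partial e+\Ord(PK)$. The explicit dependence on the parameters is given, in $L^1$, by
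\[
\partial_P\rho=\gamma_\sigma V+q_\sigma V_\ph+\Ord(P),\qquad
\partial_\ph\rho=-Pq_\sigma V'_\ph+\Ord(P^2).
\]
Therefore $\partial_Pe=G+\Ord(P)$ and $\partial_\ph e=PG'+\Ord(P^2)$. These estimates hold almost everywhere on each coordinate line, hence for increments, and (\ref{eq:E}) follows.

In the position case with $\eta>0$ we have $e>0$ for $P>0$. The explicit derivatives are now $\partial_\ph\rho=-P^2p_\sigma V_\ph+\Ord(P^3)$ and $\partial_\nu(Q(0)-Q(D))=S(1-\nu)e^2+\Ord(P^3)$. Thus
\begin{equation}
\partial_\ph e=-\frac{P^2\kappa(\ph)}{2k}+\Ord(P^3),\qquad
\partial_\nu e=\frac k2(1-\nu)G_0^2P^2+\Ord(P^3).
\label{eq:de}
\end{equation}
Since $G_0=\eta/(4k)$, this gives (\ref{eq:dEpos}).

Finally let $\ph=\nu=0$. Then (\ref{eq:xi}) is an ordinary differential equation. Periodicity and (\ref{eq:sw}) are four $C^3$ equations for $(D,\xi'(0),\xi(0),e)$. At $P=0$ their Jacobian is block triangular, with diagonal blocks $-S$, $1$ and $\left(\begin{smallmatrix}1&-v\\1&v\end{smallmatrix}\right)$. So $e(P,0,0)$ is $C^3$ in $P$. It is odd, because the problem is invariant under
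\[
(\xi,D,e,P)\mapsto(\xi(D-\cdot),D,-e,-P).
\]
Hence $e(P,0,0)=G_0P+\Ord(P^3)$, and integrating (\ref{eq:de}) gives (\ref{eq:Epos}).
\end{proof}

\subsection{Stability calculations}
Fix a small simple cycle, and let $\partial_if$ denote the derivatives of $f_\sigma$ along it. Away from the switching instants $u_j=0,D$ (mod $1$), the scaled variational equation is
\begin{equation}
\zeta''=P^2\partial_1f\,\zeta+P\partial_2f\,\zeta'+P^2\partial_3f\,\zeta(u-T/P)+P\partial_4f\,\zeta'(u-T/P).
\label{eq:var}
\end{equation}
At $u_j$ the function $\zeta$ is continuous and $\zeta'$ has the jump
\begin{equation}
[\zeta']=k_j\bigl(\zeta-(1-\nu)e\zeta'\bigr)(u_j-\nu e),\qquad
k_j=\frac{[\xi''](u_j)}{L'(u_j-\nu e)}=-k+\Ord(P).
\label{eq:jump}
\end{equation}
Values at $u_j-\nu e$ are left limits. A \emph{multiplier} is a number $\mu\ne0$ for which there is a nonzero solution with $\zeta(u+1)=\mu\zeta(u)$. The solution $\xi'$ gives $\mu=1$. We base all maps at the instant $u_*=-(1-d)/2$.

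The principle of linearized stability needs a proof here, because $\dot x$ has corners which move with the initial data.

\begin{lemma}
\label{le:lin}
The cycle is stable if the multiplier $1$ is algebraically simple and all other multipliers satisfy $|\mu|<1$. It is unstable if some multiplier satisfies $|\mu|>1$.
\end{lemma}

\begin{proof}
Use the original time, with $t=0$ at $u_*$, and put $h=T+\tau$. Measure a perturbation $y$ of the history in the Banach space $\RR^2\times L^1$, with norm
\[
\|y\|=|y(0)|+|\dot y(0)|+\int_{-h}^0|\dot y| .
\]
It suffices to consider perturbed histories with $2S$-Lipschitz derivative, since nearby solutions have this property after time $h$. For these, $\|y\|_{C^1}=\Ord(\|y\|^{1/2})$.

Follow a perturbed solution $x+y$, with initial perturbation $y_0$, through a fixed number of switchings $t_j$. Gronwall's inequality and transversality show inductively that $y$ and $\dot y$ for $t\ge0$, and the shifts of the $t_j$, are $\Ord(\|y_0\|)$. While both solutions use the same mode, $\ddot y=o(1)$ uniformly. The shift of $t_j$ is therefore
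\[
-\frac{(y-\beta\dot y)(t_j-\tau)}{\dot\ell(t_j-\tau)}+o(\|y_0\|),
\]
where, if $\tau=0$, both solutions are continued in the mode preceding the switch. Integrating $\ddot y$ between the old and the new switching instant gives (\ref{eq:jump}), up to $o(\|y_0\|)$. The nonlinear Taylor terms have integral $\Ord(\|y_0\|_{C^1}\|y_0\|)$. The short intervals between old and new instants contribute $\Ord(\|y_0\|^2)$ to later delayed terms. So after $m$ periods the perturbation is $U^my_0+o(\|y_0\|)$, where $U$ is the period map of (\ref{eq:var}), (\ref{eq:jump}).

Take $mP>h+P$. Then $U^m$ is compact, because it produces derivatives of bounded variation. The nonzero spectrum of $U$ thus consists of the multipliers. Also $\ddot y\to0$ in $L^1$ on the final history interval. Hence adjusting the final time by $\Ord(\|y_0\|)$, in order to return to the section $\dot y(0)=0$, adds a multiple of the history of $\dot x$ and an error $o(\|y_0\|)$. The return map is therefore differentiable at its fixed point. Its derivative is compact, and has the nonzero eigenvalues of $U^m$ with one copy of $1$ removed.

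In the first case the derivative is a strict contraction in an equivalent norm, which gives stability. In the second case, split the section into the unstable spectral subspace and its complement, with adapted norms. Near the fixed point the cone $\|y^c\|\le\|y^u\|$ is invariant, and $\|y^u\|$ grows geometrically in it. The cone has interior points, so it contains smooth perturbations. Their small multiples leave a fixed neighbourhood, which gives instability.
\end{proof}

The multipliers which matter are the zeros of one scalar function.

\begin{lemma}
\label{le:char}
There is a function $\Delta(z,w)$, holomorphic for $|z|,|w|\le2$ and with $\Delta(0,1)=0$, such that $F(z)=z^{-1}\Delta(z,\exp(-zT/P))$ has the following properties.
\begin{enumerate}
\item[(a)] The cycle is unstable if $F$ has a zero with $\re z>0$, $|z|\le1$. It is stable if $F$ has no zero with $\re z\ge0$, $|z|\le C\sqrt P$, where $C$ is a fixed constant.
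\item[(b)] For $|z|\le1$,
\begin{align}
\Delta(z,1)&=z^2+\eta Pz+\Ord\bigl(|z|^4+P|z|^2+P(P+\ph)|z|\bigr),\label{eq:D1}\\
\Delta(z,w)&=\Delta(z,1)-(1-w)\bigl[2kPG'(\ph)+\Ord(P|z|+P^2)\bigr].\label{eq:Dw}
\end{align}
\item[(c)] In the position case, $\ph$ can be deleted from the error in (\ref{eq:D1}), and
\begin{equation}
\Delta(z,w)=\Delta(z,1)+(1-w)\bigl[P^2\kappa(\ph)+\Ord(P^2|z|+P^3)\bigr].
\label{eq:Dpos}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Reduction to one period.} Write $T/P=n+\ph$ and $I=[u_*,u_*+1]$. For a solution with multiplier $\mu$ and for $u\in I$,
\[
\zeta(u-T/P)=
\begin{cases}
m_1\zeta(u-\ph), & u-\ph\in I,\\
m_2\zeta(u-\ph+1), & \text{otherwise},
\end{cases}
\]
and likewise for $\zeta'$, with $(m_1,m_2)=(\mu^{-n},\mu^{-n-1})$.

Regard $m_1,m_2$ as independent bounded parameters. The delayed terms are $\Ord(P)$, so a Neumann series solves (\ref{eq:var}), (\ref{eq:jump}) uniquely on $I$ for given data $\mathbf c=(\zeta,\zeta')(u_*)$. The data at $u_*+1$ are $M\mathbf c$, with a $2\times2$ matrix $M$ holomorphic in $(m_1,m_2)$. Moreover $M=M_0+\Ord(P)$, where $M_0$ belongs to the limit problem
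\begin{equation}
\zeta''=0,\qquad [\zeta']=-k\zeta\quad\text{at }u=0,d .
\label{eq:lim}
\end{equation}

Problem (\ref{eq:lim}) has the solutions $V$ and $2X-uV$, and it conserves the Wronskian $W=V\zeta'-V'\zeta$. The second solution has $W=v^2$, and changes by $-V$ over one period. With $\mathbf c_*=(V,V')(u_*)$ it follows that
\begin{equation}
N\mathbf c:=(M_0-\mathrm{Id})\mathbf c=-v^{-2}W(\mathbf c)\,\mathbf c_*,\qquad N\ne0=N^2 .
\label{eq:N}
\end{equation}

Set $m_1=w\exp(z\ph)$ and $m_2=w\exp(z(\ph-1))$, and define
\[
\Delta(z,w)=\exp(-z)\det\bigl(\exp(z)\,\mathrm{Id}-M\bigr).
\]
The values $(\mu^{-n},\mu^{-n-1})$ correspond to $\mu=\exp z$ and $w=\exp(-zT/P)$. The periodic solution $\xi'$ gives $\Delta(0,1)=0$.

\emph{Part (a).} A number $\mu$ with $|\mu|\ge1$ is a multiplier exactly when $\det(\mu\,\mathrm{Id}-M)=0$ for $(m_1,m_2)=(\mu^{-n},\mu^{-n-1})$. By (\ref{eq:N}) this forces $\mu-1=\Ord(\sqrt P)$. In view of Lemma~\ref{le:lin}, it remains to show that $1$ is algebraically simple if $F(0)\neq0$.

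It is geometrically simple because $M\ne\mathrm{Id}$. If it were not algebraically simple, there would be a solution with $\tilde\zeta(u+1)=\tilde\zeta(u)+\xi'(u)$. Then $\xi'+(\mu-1)\tilde\zeta$ would satisfy the Floquet condition for $\mu$ up to $\Ord((\mu-1)^2)$. The determinant would have a double zero at $\mu=1$, so $F(0)=0$.

\emph{The value $w=1$.} Let $\hat M$ be the matrix obtained by replacing (\ref{eq:var}) with $\zeta''=P(\gamma_\sigma+q_\sigma)\zeta'$, and (\ref{eq:jump}) with $[\zeta']=k_j(\zeta-e\zeta')(u_j)$. It does not depend on $z$. Since $\zeta'$ has bounded variation, the shift changes it by $\Ord(\ph)$ in $L^1$. Hence $M=\hat M+\Ord(P^2+P\ph)$ for $w=1$.

Each jump has determinant $1-k_je$, and $e=G_0P+\Ord(P^2+P\ph)$. By Liouville's formula,
\[
\det\hat M=1-\tfrac32\eta P+2ke+\Ord(P^2)=1-\eta P+\Ord(P^2+P\ph).
\]
Now $\Delta(z,1)=\exp z-\tr\hat M+\exp(-z)\det\hat M+\Ord(P^2+P\ph)$. Subtracting the value at $z=0$, which is zero, and applying Schwarz's lemma to the error gives (\ref{eq:D1}). In the position case none of the terms $P\ph$ occurs.

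\emph{Dependence on $w$.} We have
\[
\partial_w\Delta=-\exp(-z)\tr\bigl(\operatorname{adj}(\exp(z)\,\mathrm{Id}-M)\,\partial_wM\bigr).
\]
The adjugate equals $N+\Ord(P+|z|)$. The matrix $\partial_wM$ is $\Ord(P)$ in general, and $\Ord(P^2)$ in the position case. By (\ref{eq:N}), the leading term of $\partial_w\Delta$ is $v^{-2}W(\partial_wM\,\mathbf c_*)$.

The vector $\partial_wM\,\mathbf c_*$ is the end value of a solution with zero initial data and a forcing term. To leading order the equation is (\ref{eq:lim}), and the forcing is $Pq_\sigma V'_\ph$ in general and $P^2p_\sigma V_\ph$ in the position case. Each of these replacements costs a further factor $\Ord(P+|z|)$. The derivative of $W$ is $V$ times the forcing, so the leading terms are
\[
\frac P{v^2}\int_0^1q_\sigma V'_\ph V=2kPG'(\ph)
\qquad\text{and}\qquad
\frac{P^2}{v^2}\int_0^1p_\sigma V_\ph V=-P^2\kappa(\ph).
\]
Integration in $w$ gives (\ref{eq:Dw}) and (\ref{eq:Dpos}).
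\end{proof}

\section{Limit cycle born under a short feedback delay}
\label{sec:short}
We first treat delays which are short compared with the period. This includes $T=0$ and $T=\tau$.

\begin{theorem}
\label{th:short}
Let $\eta>0$. There is $c_0>0$ such that, for $0<\eps\le c_0$ and $0\le T\le c_0\sqrt\eps$, system (\ref{eq:sys}) has exactly one small simple cycle, and it is stable. For $T=0$ its period is
\begin{equation}
P=\sqrt{\frac\eps{G_0}}-\frac{\eta\,\nu(2-\nu)}{32\,G_0}\,\eps+\Ord(\eps^{3/2}).
\label{eq:link}
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{eq:E}) there is $c_1>0$ such that $E(P)<\eps$ for $P\le c_1\sqrt\eps$. For larger $P$ we have $\psi\le c_0/c_1$. So $E'\ge G_0P$ there, if $c_0$ and $P_0$ are small. This gives existence, uniqueness and $P=\Ord(\sqrt\eps)$. For $T=0$ the delayed arguments can be merged with the undelayed ones. We are then in the position case, and (\ref{eq:link}) follows from (\ref{eq:Epos}).

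For stability, let $\re z\ge0$ and $|z|\le C\sqrt P$. Then $|1-w|\le|z|T/P$, and $G'(\ph)=\Ord(\ph)$ because $G$ is even. Lemma~\ref{le:char}(b) gives
\[
F(z)=z+\eta P+\Ord\bigl((P+T+\ph+\psi\ph)(|z|+P)\bigr).
\]
Since $|z+\eta P|\ge\max(|z|,\eta P)$, there is $c_2>0$ such that any small simple cycle with
\begin{equation}
P+T+\ph+\psi\ph\le c_2
\label{eq:suff}
\end{equation}
is stable. Here $\ph=\psi\le c_0/c_1$, so (\ref{eq:suff}) holds for small $c_0$.
\end{proof}

Formula (\ref{eq:link}) explains the agreement observed in \cite{Ko17}. To leading order only the sum $\beta+\tau$ matters. The cycle due to delayed switching has the shorter period, by the relative amount $(\eta/32)\sqrt{\eps/G_0}+\Ord(\eps)$.

\section{Limit cycles born under delayed position feedback}
\label{sec:pos}
We now fix $T>0$, and constants may depend on it. In the position case stability is governed by the entire function
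\[
\chi(\lambda;\kappa)=\lambda+\eta+\kappa\,\frac{1-\exp(-\lambda T)}\lambda .
\]
The equation $\lambda\chi=0$ has the form of the characteristic equation of regenerative machine-tool chatter \cite{St89}, and the next lemma is classical. For $2\kappa>\eta^2$ put
\[
\mathcal T(\kappa)=\frac2\omega\Bigl(\pi-\arctan\frac\omega\eta\Bigr),\qquad \omega=\sqrt{2\kappa-\eta^2},
\]
and put $\mathcal T(\kappa)=\infty$ otherwise. This function is nonincreasing.

\begin{lemma}
\label{le:chi}
Let $\eta>0$. If $\eta+\kappa T>0$ and $T<\mathcal T(\kappa)$, then $\chi$ has no zero with $\re\lambda\ge0$. If $\eta+\kappa T<0$ or $T>\mathcal T(\kappa)$, it has a zero with $\re\lambda>0$.
\end{lemma}

\begin{proof}
At $T=0$ the only zero is $-\eta$. Zeros with $\re\lambda\ge0$ satisfy $|\lambda+\eta|\le|\kappa|T$, so as $T$ increases they can enter only through the imaginary axis. We have $\chi(0)=\eta+\kappa T$, and if this is negative there is a positive real zero. A zero $i\omega\ne0$ occurs exactly when $\omega^2=2\kappa-\eta^2$ and $\tan(\omega T/2)=-\omega/\eta$. The least such $T$ is $\mathcal T(\kappa)$. Differentiating $\lambda^2+\eta\lambda+\kappa=\kappa\exp(-\lambda T)$ gives $\re(dT/d\lambda)=\omega^2/\kappa^2>0$ at these zeros. So every such crossing is from left to right.
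\end{proof}

Define the thresholds
\[
T_F=\frac{\eta}{|\min\kappa|},\qquad T_H=\mathcal T(\max\kappa),\qquad T_*=\min(T_F,T_H),
\]
with $T_F=\infty$ if $\kappa\equiv0$.

\begin{theorem}
\label{th:pos}
Consider the position case with $\eta>0$, and let $\eps$ be small.
\begin{enumerate}
\item[(a)] The small simple cycles correspond to the large solutions $\psi=T/P$ of
\begin{equation}
\psi+\frac T\eta\int_0^\psi\kappa+\Ord(1/\psi)=T\sqrt{\frac{G_0}\eps}+\frac{\eta T\,\nu(2-\nu)}{32}.
\label{eq:diag}
\end{equation}
\item[(b)] If $T<T_F$, there is exactly one such cycle. If $T>T_F$, there are at least three on a sequence of $\eps$-intervals accumulating at $0$.
\item[(c)] If $T<T_*$, the cycle is stable. If $T>T_*$, stable and unstable cycles alternate infinitely often along the branch as $P\to0$.
\item[(d)] If $\kappa\not\equiv0$, there is $\alpha>0$, independent of $T$, such that at least $\lfloor\alpha T\rfloor$ stable small simple cycles coexist for every sufficiently small $\eps$.
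\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows by expanding $T\sqrt{G_0/E}$ with (\ref{eq:Epos}). The error term is continuous in $\psi$.

If $T<T_F$, then $E'>0$ for small $P$ by (\ref{eq:dEpos}). If $T>T_F$, then $E$ decreases on an interval around each $P$ for which $T/P$ is a large minimum point of $\kappa$. Since $E>0$ and $E(0^+)=0$, the values in the interior of the image of such an interval are taken at least three times. This proves (b).

For $\re\lambda\ge0$ and $|P\lambda|\le C\sqrt P$, Lemma~\ref{le:char}(c) gives
\[
P^{-1}F(P\lambda)=\chi(\lambda;\kappa(\psi))+\Ord\bigl(P(1+|\lambda|)\bigr).
\]
Suppose $\kappa(\psi)$ lies in a compact set of values for which $\chi$ has no zero with $\re\lambda\ge0$. Then $|\chi|\ge c(1+|\lambda|)$ on this half-plane for some $c>0$, so the cycle is stable for small $P$. By Lemma~\ref{le:chi}, this applies to the whole range of $\kappa$ if $T<T_*$. It applies to the interval $[0,\eta^2/2]$ for every $T$.

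If $T>T_*$, then $\chi(\cdot;\kappa(\ph_0))$ has a zero with positive real part at a minimum or maximum point $\ph_0$ of $\kappa$. By Rouch\'e's theorem, the cycles with $\psi=n+\ph_0$ are unstable for large integers $n$. The function $\kappa$ also has a zero $\ph_1$, and the cycles with $\psi=n+\ph_1$ are stable. This proves (c).

For (d), choose an interval $J$ of length less than $1$ on which $0\le\kappa\le\eta^2/2$ and $\alpha:=\eta^{-1}\int_J\kappa>0$. The function $H(\psi)=\psi+(T/\eta)\int_0^\psi\kappa$ satisfies $H(\psi+1)=H(\psi)+1$. It maps $J$ onto an interval of length $|J|+\alpha T$. Hence, for small $\eps$, equation (\ref{eq:diag}) has a solution in at least $\lfloor\alpha T\rfloor$ of the disjoint intervals $n+J$. All these cycles are stable.
\end{proof}

By (\ref{eq:diag}), the bifurcation diagram is asymptotically $1$-periodic in the variable $T\sqrt{G_0/\eps}$. Passing from position-velocity switching to delayed switching translates it by $\eta T/32$. Unlike the correction in (\ref{eq:link}), this difference does not disappear as $\eps\to0$.

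\section{Limit cycles born under delayed velocity feedback}
\label{sec:vel}
A delayed velocity makes the damping depend on the phase $\ph$ already at leading order. The effect on the bifurcation is much stronger. We shall use the following nondegeneracy condition.
\begin{itemize}
\item[(N)] There are $c>0$ and a finite nonempty set $\Phi\subset\RR/\ZZ$, on which $G>0$ and $G'=0$, such that $|G'(\ph)|\ge c\operatorname{dist}(\ph,\Phi)$ whenever $G(\ph)\ge-c$.
\end{itemize}

\begin{theorem}
\label{th:vel}
Fix $T>0$, and take $P_0$ sufficiently small, depending on $T$. Let $\mathcal N(\eps)$ be the number of small simple cycles.
\begin{enumerate}
\item[(a)] If $G_+:=\max G$ exceeds $G_-:=\max(0,\min G)$, then
\[
\liminf_{\eps\to0}\sqrt\eps\,\mathcal N(\eps)\ge2T\bigl(\sqrt{G_+}-\sqrt{G_-}\bigr).
\]
\item[(b)] There is $C_1$ such that every small simple cycle with $|G'(T/P)|\ge C_1P$ is unstable.
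\item[(c)] Under (N), all small simple cycles are unstable for every $\eps\in(0,\eps_1)$ outside a set of measure $\Ord(\eps_1^{3/2})$.
\item[(d)] If $\eta>0$ and $T$ is small, the exponent in (c) cannot be improved. A stable small simple cycle exists on a subset of $(0,\eps_1)$ whose measure is at least a positive constant times $\eps_1^{3/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\ph_+$ and $\ph_-$ be a maximum and a minimum point of $G$ in $[0,1)$, and fix a small $\vartheta>0$. Consider the integers $n$ with
\[
G_-+\vartheta<\eps n^2/T^2<G_+-\vartheta .
\]
For small $\eps$, (\ref{eq:E}) gives $E>\eps$ at $\psi=n+\ph_+$ and $E<\eps$ at $\psi=n+\ph_-$. With one exception, each such $n$ thus contributes two solutions of $E=\eps$. Count these integers and let $\vartheta\to0$.

(b) Put $\Lambda=2kG'(\ph)/P$, so that $\Lambda=\Ord(1/P)$. Let $|\Lambda|\ge1$, $\re\lambda\ge0$ and $|\lambda|\le2|\Lambda|^{1/2}$. Then $P\lambda=\Ord(\sqrt P)$, and Lemma~\ref{le:char}(b) gives
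\begin{equation}
\frac{\Delta(P\lambda,\exp(-\lambda T))}{P^2|\Lambda|}
=\frac{\lambda^2}{|\Lambda|}-\operatorname{sign}(\Lambda)\bigl(1-\exp(-\lambda T)\bigr)+\Ord(|\Lambda|^{-1/2}).
\label{eq:big}
\end{equation}
If $\Lambda>0$, put $\lambda=s\sqrt\Lambda$ with $|s-1|\le\frac12$. As $\Lambda\to\infty$, the right side tends uniformly to $s^2-1$.

If $\Lambda<0$, let $\omega$ be the multiple of $2\pi/T$ nearest to $(|\Lambda|/2)^{1/2}$, and put $\lambda=i\omega+s/T$ with $|s-\ln2|\le\frac12$. As $\Lambda\to-\infty$, the right side tends uniformly to $\frac12-\exp(-s)$.

In both cases the disc lies in $\re\lambda>0$, and the limit vanishes at its centre and nowhere on its boundary. Rouch\'e's theorem gives a zero of (\ref{eq:big}) once $|\Lambda|$ is large. The cycle is then unstable by Lemma~\ref{le:char}(a).

(c) Take a cycle which is not unstable. Since $E(P)>0$, we have $G(\ph)\ge-c$ if $P_0$ is small. By (b) and (N), $\operatorname{dist}(\ph,\Phi)=\Ord(P)$. So $G(\ph)$ is bounded below by a positive constant, and $P=\Ord(\sqrt{\eps_1})$.

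Hence $\psi$ lies within $\Ord(1/n)$ of $n+\Phi$, for an integer $n$ which is at least a constant times $\eps_1^{-1/2}$. The corresponding $P$-intervals have length $\Ord(n^{-3})$. On them $G'=\Ord(1/n)$, so $E'=\Ord(1/n)$ by (\ref{eq:E}). Their images under $E$ have length $\Ord(n^{-4})$, and summation over $n$ proves (c).

(d) Consider $\psi\in[n,n+c_3/n]$ with $c_3$ small and $n$ large. For small $T$, condition (\ref{eq:suff}) holds, so the cycles are stable. By (\ref{eq:E}), $G_0P\le E'\le3G_0P$ on this interval. Its image under $E$ therefore has length comparable to $n^{-4}$.

One endpoint of the image is $E_0(T/n)$, where $E_0(P)=Pe(P,0,\nu)$ is the function $E$ for zero delay. By (\ref{eq:E}), these endpoints are comparable to $n^{-2}$ and are spaced by amounts comparable to $n^{-3}$. The images are thus disjoint for large $n$, and summation proves (d).
\end{proof}

\section{The inverted pendulum with dead zone}
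\label{sec:pend}
For system (\ref{eq:pend}) we have $a_-=A\theta^*$ and $a_+=(K_p-A)\theta^*$. Hence
\[
d=\frac A{K_p},\qquad \eta=\frac{2K_dd}3,\qquad G_0=\frac{K_dd^2(1-d)}{12}.
\]
The integrals (\ref{eq:Gk}) reduce to $g(\ph)=3(v^2d)^{-1}\int_0^dV_\ph V\,du$. Integrating by parts gives $\int_0^dV_\ph V=-\int_0^dXV'_\ph$. So, for $0\le\ph\le1$,
\[
g(\ph)=\frac{b(\ph)+b(1-\ph)-d^4}{d^3(1-d)},\qquad b(\ph)=\max(d-\ph,0)^2\,(d+2\ph).
\]
For $0<\ph<\min(d,\frac12)$, the derivative of the numerator is $-6\ph(d-\ph)$ if $\ph\le1-d$, and $-6(1-2\ph)(1-d)$ otherwise. If $d<\frac12$, then $g$ is constant on $[d,1-d]$. Thus $g$ has the nondegenerate maximum $g(0)=1$ and decreases strictly to its minimum
\[
g(\tfrac12)=
\begin{cases}
-d/(1-d), & d\le\frac12,\\
(d^3-d^2-d+\frac12)/d^3, & d\ge\frac12.
\end{cases}
\]
This minimum is negative, since $g$ has mean zero.

\subsection{Delayed position}
For $T_d=0$ we find $\kappa=Ag/3$. Theorem~\ref{th:pos} applies with
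\[
T_F=\frac{2K_d}{K_p\,|g(\frac12)|},\qquad T_H=\mathcal T(A/3).
\]
In particular $T_*$ is always finite.

The values used in \cite{Ko17} are $A=\frac12$ and $K_p=K_d=\theta^*=1$. They give
\[
\eta=\tfrac13,\qquad G_0=\tfrac1{96},\qquad T_F=2,\qquad T_H=3\sqrt2\,(\pi-\arctan\sqrt2)>2 .
\]
A unique stable simple cycle is therefore born for $T<2$, and this fails for $T>2$. For $T=0$, the periods under delayed and position-velocity switching have the ratio $1-\sqrt{\eps/96}+\Ord(\eps)$. At the value $\eps=0.01$ used in \cite{Ko17}, the correction term is about one per cent.

\subsection{Delayed position and velocity}
For $T_d=T$ we find $G=G_0g$, and (N) holds with $\Phi=\{0\}$. Theorem~\ref{th:vel} applies for all admissible gains and every $T>0$. There are at least $(2-o(1))\,T\sqrt{G_0/\eps}$ small simple cycles. A stable one can occur only if $T/P$ is within $\Ord(P)$ of an integer. The lags for which this happens form a fraction $\Ord(\sqrt{\eps_1})$ of the interval $(0,\eps_1)$. Comparison with Theorem~\ref{th:short} shows that the limits $T\to0$ and $\eps\to0$ do not commute.

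\section{Conclusions}
\label{sec:concl}
We have extended the square-root Hopf-like bifurcation of \cite{Ko17} to nonlinear second-order systems with delayed feedback. The birth of a single stable cycle survives any delay which is short compared with the period. It also survives a fixed position delay below the sharp threshold $T_*$. Beyond this threshold the branch changes stability infinitely often, and long delays produce many coexisting attractors. In the pendulum, an arbitrarily small fixed velocity delay replaces the single cycle by an unbounded number of cycles, which for most lags are all unstable.

The results concern simple cycles in a neighbourhood which may depend on $T$. They do not cover the borderline value $T=T_*$, cycles with more switchings per period, or the degenerate tangencies of \cite{NSS26}. The main open question is which motions attract nearby solutions when no simple cycle is stable. The imaginary roots at $T=T_H$ suggest invariant tori in the position case, but we have not proved that these exist.

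\end{document}
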